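\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\MBB}{M^{\rm BB}}
\newcommand{\Mfin}{M^{\rm fin}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\begin{document}
\parindent0 in
\parskip 1 em
\title{On the Weil-Petersson Integrals and the Completion of Calabi-Yau Moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Fix a connected component $M$ of the coarse moduli space of polarized Calabi-Yau $n$-folds, and let $b$ be the rank of their primitive middle cohomology. Let $\Omega$ be a local holomorphic family of holomorphic volume forms, and put $dd^c=\frac{\ii}{2\pi}\partial\bar\partial$. We normalize the Weil-Petersson metric by
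\[
\omega=-dd^c\log\|\Omega\|^2,\qquad
ds^2=-\sum\partial_i\bar\partial_j\log\|\Omega\|^2\,dt_i\,d\bar t_j .
\]
Let $X\subset M$ be a closed irreducible subvariety, possibly $M$ itself. A dense Zariski open subset of $X$ inherits a K\"ahler metric. Integrals over $X$, the curvature of $X$ and the length distance $\dist$ refer to this subset. Let $B(R)\subset X$ be the ball of radius $R$ about a fixed point $o$.

A \emph{degeneration} in $X$ is a family over a punctured algebraic curve whose moduli lie in $X$. After a base change, the monodromy at the puncture has a nilpotent logarithm $N$. The \emph{order} of the degeneration is the largest $d$ with $N^dF^n_\infty\ne0$, where $F_\infty$ is the limiting Hodge filtration. Let $\nu=\nu(X)\le n$ be the largest order that occurs in $X$.

\begin{theorem}\label{one}
Let $\alpha$ be a form of top degree on $X$ which is a polynomial, with integer coefficients, in $\omega$, the Chern forms of $M$, and the Chern forms of the induced metric on $X$. Then $\alpha$ is absolutely integrable, and the following hold.
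\begin{enumerate}
\item If $\nu=0$, then $X$ has finite diameter. If $\nu>0$, there is a constant $C$ such that for all $R>0$
\[
\int_{X\setminus B(R)}|\alpha|\le C\,e^{-2R/\sqrt\nu}.
\]
\item The denominator of the integral is bounded in terms of $b$ alone:
\[
m(b)\int_X\alpha\in\mathbb Z,\qquad
m(b)=\prod_{p\ {\rm prime}}p^{\sum_{k\ge0}\lfloor b/(p^k(p-1))\rfloor}.
\]
\item The exponent $2/\sqrt\nu$ is optimal. If $X$ is a curve with $\nu>0$, then $\int_{X\setminus B(R)}\omega\ge C^{-1}e^{-2R/\sqrt\nu}$. Every $X$ with $\nu>0$ contains a curve with the same $\nu$.
\end{enumerate}
\end{theorem}

Lu and Sun~\cite{LS2} proved rationality for the volume and the first Chern form. Lu and Natsukawa~\cite{LN} announced it for all invariant polynomials of the curvature of $M$. Lu and Douglas~\cite{LD} proved this, with absolute convergence, for all Hodge bundles and over all subvarieties. For subbundles of Hodge bundles, such as $TX$, the Chern-Weil formula goes back to Koll\'ar~\cite[5.19, 5.20]{Ko}. What Theorem~\ref{one} adds is the sharp rate of convergence and the uniform denominator. The rate is the main point; the denominator comes from combining the Chern-Weil formula with an argument of Minkowski.

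Our second result concerns the incompleteness of the metric. Bakker, Filipazzi, Mauri and Tsimerman~\cite{BFMT} constructed a normal projective compactification $\MBB$ of $M$ on which the Hodge line bundle is ample. Let $\Mfin\subset\MBB$ consist of $M$ and the limits of degenerations of order zero. Let $\delta\le\frac12$ be the distance to $\MBB\setminus\Mfin$ in a rescaled Fubini-Study metric.

\begin{theorem}\label{two}
The set $\Mfin$ is Zariski open in $\MBB$, and the identity of $M$ extends to a homeomorphism from the Weil-Petersson completion of $M$ onto the quasi-projective variety $\Mfin$. More generally, the completion of $X$ is the normalization of its closure in $\Mfin$. Closed balls in the completion are compact, and if $\nu>0$ then
\[
C^{-1}\log\log\frac1{\delta(x)}-C\le\dist(o,x)\le\frac{\sqrt\nu}2\log\log\frac1{\delta(x)}+C .
\]
\end{theorem}

Wang~\cite{Wa} proved that a one-parameter degeneration is at finite distance exactly when its order is zero. A criterion in several variables was announced in~\cite{LN}. After partial results of Lee~\cite{Le}, Monnee~\cite{Mo} recently proved Wang's criterion at every normal crossing boundary point. That result is local: it concerns paths converging to the given point. Theorem~\ref{two} treats all paths, and determines which boundary points are identified in the completion. It carries out Yau's proposal (see~\cite{LS1}) to compactify $M$ by first completing it in the Weil-Petersson metric. A partial compactification by Gromov-Hausdorff limits was studied by Zhang~\cite{Zh}.

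We do not claim that $m(b)$ is the least possible denominator, and we do not determine the best constant in the lower bound of Theorem~\ref{two}. The proof of Theorem~\ref{one} is independent of~\cite{BFMT}.

\section{Preliminaries}\label{pre}

Until \S\ref{proofs}, $X=\bar X\setminus D$, where $\bar X$ is a projective manifold and $D=\sum D_j$ is a simple normal crossing divisor. On $X$ we are given a polarized variation of Hodge structure $(\mathcal H,F^\bullet,Q)$ of weight $n$, with unipotent local monodromy, $F^0=\mathcal H$ and $\operatorname{rank}F^n=1$. Let $E^u$ be the canonical extension of $F^u/F^{u+1}$ to $\bar X$, put $L=E^n$, and let $\Omega$ be a local generator of $L$. We write $\|\cdot\|$ for Hodge norms and $\theta$ for the Higgs field. The Weil-Petersson length of a $(1,0)$-vector $v$ is $|v|=\|\theta(v)\Omega\|/\|\Omega\|$. The letter $C$ denotes varying positive constants.

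A \emph{chart} at $p\in\bar X$ is a sufficiently small polydisc centered at $p$, whose coordinates $t_j$ are rational functions, with $D=\{t_1\cdots t_r=0\}$. For $j\le r$ write $t_j=e^{2\pi\ii z_j}$ and $y_j=\operatorname{Im}z_j\ge1$. Let $H$ be the space of multivalued flat sections, and let $N_j$ be the monodromy logarithms. The sections of the canonical extension are $\tilde c=e^{\sum z_jN_j}c(t)$, with $c$ holomorphic and $H$-valued. We have
\begin{equation}\label{nabla}
\nabla_{z_j}\tilde c=e^{\sum z_iN_i}\bigl(N_jc+2\pi\ii\,t_j\partial_{t_j}c\bigr).
\end{equation}
In this frame the Hodge filtration is a holomorphic family $F(t)$ of filtrations of $H$. Write $\Omega=\tilde a$ and $a_0=a(0)$.

For $J\subset\{1,\dots,r\}$ put $D_J=\{t_j=0,\ j\in J\}$, and let $D_J^\circ$ be the corresponding open stratum. Put $N_J=\sum_{j\in J}N_j$, and let $W^J$ be its weight filtration, centered at $0$. Thus $(W^J_{k-1})^\perp=W^J_{-k}$. We drop the index $J$ from $N_J$ and $W^J$ when $J=\{1,\dots,r\}$. We use the following standard facts~\cite{Sc,CKS,CK}.

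(A) All positive combinations of the $N_j$, $j\in J$, have weight filtration $W^J$. If $N'$ is a positive combination of the $N_j$, $j\notin J$, then $W$ is the weight filtration of $N'$ relative to $W^J$. In particular $\ker N'\cap W^J_k\subset W_k$. The pair $(W[-n],F(0))$ is a mixed Hodge structure polarized by $N$. In its Deligne splitting $H=\bigoplus_{0\le u,v\le n}I^{u,v}$, each $N_j$ has type $(-1,-1)$, and $Q$ pairs $I^{u,v}$ only with $I^{n-u,n-v}$.

(B) $F(t)=g(t)F(0)$, where $g(t)\in GL(H)$ is holomorphic and commutes with $N_j$ whenever $t_j=0$ \cite[\S2]{CK}.

(C) Consider the sector $y_1\ge\dots\ge y_r$, and put $y_{r+1}=1$ and $W^i=W^{\{1,\dots,i\}}$. For $v$ in a bounded subset of $\bigcap_iW^i_{l_i}$ we have $\|\tilde v\|^2\le C\prod_i(y_i/y_{i+1})^{l_i}$ \cite[Theorem 5.21]{CKS}. The Hodge metrics on $\mathcal H$ and $E^u$ differ from smooth metrics by a factor of at most $Cy_1^C$, and $\|N_j\|\le C/y_j$. The same holds in the sectors obtained by permuting the indices.

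(D) The Higgs field, and hence $\omega$ and the curvatures of the $E^u$, are bounded in the Poincar\'e metric $\sum_{j\le r}y_j^{-2}|dz_j|^2+\sum_{j>r}|dt_j|^2$.

\begin{lemma}\label{tele}
Let $c$ be holomorphic, and suppose that $c(t)\in W^i_{l_i}$ whenever $t_1=\dots=t_i=0$, for each $i\le r$. Then $\|\tilde c\|^2\le C\prod_i(y_i/y_{i+1})^{l_i}$ on the sector.
\end{lemma}

\begin{proof}
Let $c_j$ be obtained from $c$ by setting $t_1=\dots=t_j=0$. Then $c=c_r+\sum_{0\le j<r}(c_j-c_{j+1})$, and (C) applies to $c_r$. The term $c_j-c_{j+1}$ is $O(|t_{j+1}|)$ and lies in $W^i_{l_i}$ for $i\le j$. Apply (C) to it with $l_i$ replaced by $n$ for $i>j$. The loss is at most a power of $y_{j+1}$, which is absorbed by $|t_{j+1}|=e^{-2\pi y_{j+1}}$.
\end{proof}

The line $F^n(0)$ equals $I^{n,d}$ for a unique $d=d(p)$. Since $\dim I^{u,0}=\dim I^{n,n-u}$, the only nonzero $I^{u,0}$ is the line
\[
\Lambda_p=I^{n-d,0},\qquad\text{spanned by}\quad\sigma=N^da_0 .
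\]
All $N_j$ kill $\sigma$, so $\sigma$ is a single-valued flat section near $p$. The line $\Lambda_p$ does not depend on the coordinates. The same reasoning applies to any positive combination of the $N_j$ in place of $N$, so $d(p)$ is the order of every degeneration tending to $p$. Moreover
\begin{equation}\label{zero}
F^{n-d-1}(0)\cap W_{-d-1}=I^{n-d-1,0}=0 .
\end{equation}

Let $d_J$ be the largest $k$ with $N_J^ka_0\ne0$. Apply the above at points of $D_J^\circ$ and use (B). This shows that $d=d_J$ on $D_J^\circ$, and that
\begin{equation}\label{weight}
a(t)\in W^J_{d_J}\setminus W^J_{d_J-1}\qquad\text{for all }t\in D_J .
\end{equation}
If $J\subset J'$, then $d_J\le d_{J'}$, as one sees from $N_J+\epsilon N_{J'}$ for small $\epsilon>0$. Hence $d_J=0$ if and only if $d_{\{j\}}=0$ for all $j\in J$. So $D_\infty=\{d>0\}$ is a union of components of $D$. Until \S\ref{proofs}, $\nu$ denotes the maximum of $d$ on $\bar X$.

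Let $s_j$ be a defining section of $D_j$, with a smooth norm such that $\rho_j=-\log|s_j|^2\ge1$. Put
\[
\rho=2+\sum_j\rho_j,\qquad\rho_\infty=2+\sum_{D_j\subset D_\infty}\rho_j .
\]
The vector $\bar\sigma$ and part (1) of the next lemma are the key step of~\cite{Mo}. We include a proof.

\begin{lemma}\label{norm}
In a chart at $p$:
\begin{enumerate}
\item $Q(\Omega,\bar\sigma)$ is holomorphic and nowhere zero, and $\|\sigma\|\,\|\Omega\|\le C$;
\item $C^{-1}\rho_\infty\le\|\Omega\|^2\le C\rho_\infty^\nu$;
\item if $d_{\{j\}}=0$, then $|\partial_{z_j}|\le Cy_j^{-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The subspace $W^J_{d_J-1}$ is the sum of its intersections with the $I^{u,v}$, and it does not contain $a_0$. It is therefore orthogonal to $\bar\sigma\in I^{0,n-d}$. Thus $\sigma\in W^J_{-d_J}$ for every $J$.

It suffices to work in one sector. Put $d_i=d_{\{1,\dots,i\}}$ and $\Pi=\prod(y_i/y_{i+1})^{d_i}$. By (C), \eqref{weight} and Lemma~\ref{tele}, $\|\sigma\|^2\le C\Pi^{-1}$ and $\|\Omega\|^2\le C\Pi$. The function $Q(\Omega,\bar\sigma)=Q(a(t),\bar\sigma)$ is nonzero at $t=0$, and its modulus is at most $\|\Omega\|\,\|\sigma\|$. This proves (1), and also $\|\Omega\|^2\ge C^{-1}\Pi$.

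If $j$ is the first index with $d_{\{j\}}>0$, then $y_j\le\Pi\le y_j^\nu$, and $y_j$ is comparable to $\rho_\infty$. If there is no such index, then $\Pi=1$ and $\rho_\infty$ is bounded. This proves (2).

For (3), put $c=N_ja+2\pi\ii\,t_j\partial_{t_j}a$. It vanishes on $\{t_j=0\}$ by (B). So Lemma~\ref{tele} applies with $l_i=d_i$ for $i<j$ and $l_i=d_i-4$ for $i\ge j$. By \eqref{nabla}, $\|\nabla_{z_j}\Omega\|^2\le Cy_j^{-4}\Pi$, which gives (3).
\end{proof}

\section{An upper bound for the distance}

Fact (D) gives the next estimate only with an unspecified constant. We obtain the sharp constant by averaging.

\begin{prop}\label{upper}
For all $x\in X$, $\ \dist(o,x)\le\frac{\sqrt\nu}2\log\rho_\infty(x)+C$.
\end{prop}

\begin{proof}
By compactness we may assume that $x$ lies in a fixed chart, with all $y_j\ge y_0$, and that the estimates of \S\ref{pre} hold for $y_j\ge y_0-1$. We keep the coordinates $t_j$, $j>r$, fixed. By (D), changing the $\operatorname{Re}z_j$ modulo $1$ costs a bounded length. By Lemma~\ref{norm}(3), so does lowering to $y_0$ each $y_j$ with $d_{\{j\}}=0$. The points with all $y_j=y_0$ lie in a compact subset of $X$. This settles the case $\nu=0$.

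In general we are left with a point where $y_j=y_0+Tv_j$, with $0\le v_j\le1$ and $0\le T\le C\rho_\infty(x)$. For $s\ge-1$, let $f(s)$ be the mean of $\log\|\Omega\|^2$ over the torus $\{y_j=y_0+sv_j\}$. Derivatives in $\operatorname{Re}z_j$ have mean zero, so $-f''(s)/4$ is the mean of $|\sum v_j\partial_{z_j}|^2$. Thus $f$ is concave. By Lemma~\ref{norm}(2),
\[
-C\le f(s)\le\nu\log(2+s)+C .
\]
Hence $f'\ge0$ everywhere, and $f'(0)\le f(0)-f(-1)\le C$. Put $\lambda=\log(1+T)$. Then
\[
-\int_0^T(1+s)f''(s)\,ds=f'(0)-(1+T)f'(T)+f(T)-f(0)\le\nu\lambda+C .
\]
So for some constant values of the $\operatorname{Re}z_j$, the path $\gamma$ given by $y_j=y_0+sv_j$, $0\le s\le T$, satisfies $\int_0^T(1+s)|\dot\gamma|^2ds\le(\nu\lambda+C)/4$. By the Cauchy-Schwarz inequality its length is at most $\frac12\sqrt{\lambda(\nu\lambda+C)}\le\frac{\sqrt\nu}2\lambda+C$.
\end{proof}

\section{The Chern-Weil forms near infinity}

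\begin{prop}\label{cw}
Let $\alpha$ be a form of top degree on $X$ which is a polynomial in smooth closed $(1,1)$-forms on $\bar X$ and in the Chern forms, for the Hodge metric, of subbundles of the $E^u$ over $\bar X$. Then
\[
\int_{\{\rho\ge T\}}|\alpha|\le\frac CT\qquad(T\ge1),
\]
and $\int_X\alpha$ equals the corresponding characteristic number of $\bar X$.
\end{prop}

The last assertion is essentially in~\cite{Ko}. It follows quickly from the first, so we prove it too. We use the cut-off functions of~\cite{LS2} and, as in~\cite{Xi}, reduce to line bundles by means of Segre forms.

\begin{proof}
Let $S$ be a Hermitian bundle and $\mathbb P(S)$ its bundle of lines. The fibre integrals of the powers of the Chern form of $\mathcal O(1)$ are the components of the form $c(S)^{-1}$ \cite{Mg}. So the Chern forms of $S$ are polynomials in these fibre integrals.

Let $\bar P$ be a fibre product over $\bar X$ of bundles $\mathbb P(S_i)$, where the $S_i$ are among the given subbundles, with repetitions allowed. Let $e=\dim\bar P$, and let $P$ be the part over $X$. We pull the variation back to $P$ and use the notation of \S\ref{pre} there. The Chern form of the $i$-th bundle $\mathcal O(1)$ is locally
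\[
\xi_i=dd^c\log\|s\|^2,
\]
where $s$ is a nowhere vanishing holomorphic section of some $E^u$ on a chart of $\bar P$. It suffices to prove the proposition on $P$, for products of $e$ factors, each of which is a $\xi_i$ or a smooth closed $(1,1)$-form.

\emph{Step 1: a dominating form.} For a sufficiently large K\"ahler form $\kappa$ on $\bar P$, the form $\beta=\kappa-dd^c\sum\log\rho_j$ is equivalent to the Poincar\'e metric in each chart. By (D), $\xi_i\ge-C\beta$. By (C), $\xi_i=\xi_i^0+dd^c\phi_i$, where $\xi_i^0$ is the Chern form of a smooth metric and $|\phi_i|\le C\log\rho$. For large $A$ put
\[
\eta=\sum\xi_i+A\beta .
\]
Then $\eta\ge\beta$ and $\pm\xi_i\le C\eta$. Also $\eta=\kappa'+dd^c\phi$, where $\kappa'$ is K\"ahler on $\bar P$ and $\phi\to-\infty$ at the boundary. The first assertion will follow from
\begin{equation}\label{tail}
\int_{\{\rho\ge T\}}\eta^e\le C/T .
\end{equation}
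It is enough to prove this on the part of a chart where $y_1=\max_jy_j$. There $\rho\le Cy_1$.

\emph{Step 2: the slices $\{t_1=\tau\}$ have bounded $\eta$-volume.} Such a slice is contained in the zero divisor $V_\tau$ of the rational function $t_1-\tau$ on $\bar P$. Let $\chi$ be a smooth convex function, constant on $(-\infty,0]$ and equal to the identity on $[1,\infty)$. The form $\kappa'+dd^c\chi(\phi+k)$ is smooth and semipositive on $\bar P$, and equals $\eta$ where $\phi>1-k$. By Stokes' theorem, letting $k\to\infty$,
\[
\int_{V_\tau\cap P}\eta^{e-1}\le\int_{V_\tau}(\kappa')^{e-1}.
\]
The right side is independent of $\tau$, because the $V_\tau$ are linearly equivalent.

\emph{Step 3: the coefficient $\eta_{1\bar1}$ of $\ii\,dz_1\wedge d\bar z_1$ is at most $Cy_1^{-2}$.} This is clear for $\beta$. For $\xi_i$, let $\nabla^E$ and $\Theta$ be the Chern connection and the curvature of $E^u$. Then
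\[
\partial_{z_1}\partial_{\bar z_1}\log\|s\|^2\le\frac{\|\nabla^E_{z_1}s\|^2}{\|s\|^2}+\|\Theta(\partial_{z_1},\partial_{\bar z_1})\|,
\]
and the last term is at most $Cy_1^{-2}$ by (D). Lift $s$ to a holomorphic section $\tilde c$ of the extended $F^u$, and fix a point $x$. Subtracting a constant linear combination of a holomorphic frame of $F^{u+1}$, we arrange that $\tilde c(x)$ has pure type $(u,n-u)$. By (C), the coefficients of this combination are $O(y_1(x)^C)$. At $x$, we have $\|\tilde c\|=\|s\|\ge C^{-1}y_1^{-C}$, and $\nabla^E_{z_1}s$ is the $(u,n-u)$-component of $\nabla_{z_1}\tilde c$. By \eqref{nabla} and (C),
\[
\|\nabla^E_{z_1}s\|\le\|N_1\|\,\|s\|+C|t_1|y_1^C\le C\|s\|/y_1
\]
at $x$, as required.

Since $\eta$ is positive, its determinant is at most $\eta_{1\bar1}$ times the determinant of its restriction to the slice. By Steps 2 and 3 and Fubini's theorem, the integral in \eqref{tail} is at most $C\int_{T/C}^\infty y^{-2}dy$. This proves \eqref{tail}.

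\emph{Step 4: the value of the integral.} Replacing one factor $\xi_i$ by $\xi_i^0$ changes the integrand by $dd^c\phi_i\wedge\gamma$, where $\gamma$ is the product of the other factors. Let $\chi_T=\chi_1(\rho/T)$, where $\chi_1$ is smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Then $dd^c\chi_T$ is supported in $\{T\le\rho\le2T\}$, and $\pm dd^c\chi_T\le C\beta$. By \eqref{tail},
\[
\Bigl|\int_P\chi_T\,dd^c\phi_i\wedge\gamma\Bigr|=\Bigl|\int_P\phi_i\,dd^c\chi_T\wedge\gamma\Bigr|\le\frac{C\log 2T}T\longrightarrow0 .
\]
So every $\xi_i$ may be replaced by $\xi_i^0$ without changing the integral.
\end{proof}

\section{The completion}

In this section we assume that $L^k=\pi^*\mathcal A$ for some $k>0$, where $\pi:\bar X\to\bar Y$ is a morphism with connected fibres onto a normal projective variety and $\mathcal A$ is ample. We give $\bar Y$ the distance induced by a projective embedding.

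\begin{prop}\label{compl}
The function $d$ is constant on the fibres of $\pi$. The map $\pi$ induces a homeomorphism from the completion of $(X,\dist)$ onto $Y=\bar Y\setminus\pi(D_\infty)$. Closed balls in the completion are compact, and $\dist(o,x)\ge C^{-1}\log\rho_\infty(x)-C$.
\end{prop}

Replacing $\mathcal H$ by $\mathcal H^{\otimes k}$ multiplies $\omega$ and $d$ by $k$. So we may assume $k=1$.

On a stratum $D_J^\circ$, where we allow $J=\emptyset$, the primitive part of $\Gr^{W^J}_{d_J}$ is a variation of Hodge structure polarized by means of $N_J$ \cite{Sc,CKS}. Up to a Tate twist it is of the kind considered in \S\ref{pre}. Its top Hodge bundle is generated by the class of
\[
\Omega_J=\exp\Bigl(\sum_{j\notin J}z_jN_j\Bigr)a(t),
\]
and by \eqref{weight} the canonical extension of this bundle is $L|_{D_J}$. On $W^J_{d_J}$, let $\langle u,v\rangle$ be the multiple of $Q(u,N_J^{d_J}\bar v)$ by a constant of modulus one for which $\langle\Omega_J,\Omega_J\rangle>0$. It is a Hermitian form, and it descends to $\Gr^{W^J}_{d_J}$. Put
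\[
\omega_J=-dd^c\log\langle\Omega_J,\Omega_J\rangle\ge0 .
\]
On the stratum, the line $\Lambda$ is spanned by $N_J^{d_J}\Omega_J$.

\begin{lemma}\label{strata}
(1) On a smooth locally closed subvariety of $D_J^\circ$ contracted by $\pi$, the line $\Lambda\subset H$ is locally constant.

(2) $\bar X$ is a finite union of smooth locally closed subvarieties $\Sigma$, each contained in some $D_J^\circ$, such that $\pi|_\Sigma$ is a submersion onto a smooth variety and $\ker(\omega_J|_\Sigma)=\ker(d\pi|_\Sigma)$.
\end{lemma}

\begin{proof}
Let $\Sigma\subset D_J^\circ$ be irreducible and locally closed, and let $\kappa$ be a K\"ahler form on $\bar X$. Proposition~\ref{cw}, applied on a log resolution of $\bar\Sigma$, gives
\[
\int_\Sigma\omega_J^j\wedge\kappa^{\dim\Sigma-j}=\int_{\bar\Sigma}\pi^*c_1(\mathcal A)^j\wedge\kappa^{\dim\Sigma-j}.
\]
This is positive exactly when $j\le\dim\pi(\Sigma)$. So the generic rank of $\omega_J|_\Sigma$ is $\dim\pi(\Sigma)$.

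If $\Sigma$ is contracted, then $\omega_J|_\Sigma=0$. Take a chart at a point of $\Sigma$, and a vector $v$ tangent to $\Sigma$ there. Then $\partial_va-\lambda a_0\in F^{n-1}(0)\cap W_{d-1}$ for some $\lambda\in\mathbb C$. By \eqref{zero}, $N^d(\partial_va-\lambda a_0)=0$. This proves (1).

In general, $\ker(\omega_J|_\Sigma)$ is the kernel of an algebraic bundle map, given by the Higgs field. On a dense Zariski open subset of $\Sigma$ it has constant rank, and $\pi$ is a submersion onto a smooth variety. There it contains $\ker d\pi$ by the contracted case, and the two kernels have the same dimension. Noetherian induction gives (2).
\end{proof}

The next lemma is close to the construction of Hodge-theoretic sections in~\cite{BFMT}, where the flatness along contracted subvarieties is credited to Green, Griffiths and Robles.

\begin{lemma}\label{flat}
Let $w\in\bar Y$ and $Z=\pi^{-1}(w)$. Then $d$ is constant on $Z$. For some neighborhood $V$ of $w$, there is a flat section $\sigma_w$ on $X\cap\pi^{-1}(V)$ whose germ at each $p\in Z$ spans $\Lambda_p$.
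\end{lemma}

\begin{proof}
Take a chart at $p\in Z$, and a branch $Z_1$ of $Z$ at $p$ of positive dimension. Its general points lie in some $D_J^\circ$. Let $Z_1^\circ$ be the smooth part of $Z_1\cap D_J^\circ$. It is connected, and $\Lambda$ is locally constant on it by Lemma~\ref{strata}.

Choose a holomorphic disc $t(\tau)$ with $t(0)=p$ and $t(\tau)\in Z_1^\circ$ for $\tau\ne0$. Along it, $z_j=m_j\frac{\log\tau}{2\pi\ii}+u_j(\tau)$ for $j\notin J$, where $m_j>0$ and $u_j$ is holomorphic. Put $N'=\sum_{j\notin J}m_jN_j$. The constant line $\Lambda$ is spanned by
\[
\exp\Bigl(\frac{\log\tau}{2\pi\ii}N'\Bigr)\exp\Bigl(\sum_{j\notin J}u_j(\tau)N_j\Bigr)N_J^{d_J}a(t(\tau)).
\]
It is preserved by $e^{N'}$, hence killed by $N'$, so the first factor can be dropped. Let $\tau\to0$, and put $c_0=N_J^{d_J}a_0\ne0$. Then $\Lambda$ is spanned by $\exp(\sum u_j(0)N_j)c_0$, and $N'c_0=0$. Since $c_0\in W^J_{-d_J}$, (A) gives $c_0\in W_{-d_J}$. But $c_0\in I^{n-d_J,\,d(p)-d_J}$ has weight exactly $d(p)-2d_J$. Hence $d(p)\le d_J$, and so $d(p)=d_J$. Therefore $c_0$ spans $\Lambda_p$, and $\Lambda=\Lambda_p$ on $Z_1^\circ$.

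This holds at every $p\in Z$ and for every branch. So $d$ is constant on the connected set $Z$, and the lines $\Lambda_p$ form a local system on $Z$.

Let $\Omega$ generate $L=\pi^*\mathcal A$ near $Z$, and let $\sigma$ be a local flat generator of $\Lambda$. We claim that the nowhere vanishing function $h=Q(\Omega,\bar\sigma)$ is locally constant on $Z$. Consider an irreducible component of $Z$, with general points in $D_J^\circ$. At such a point, $\sigma=N_J^{d}u$ with $u\in W^J_d$. The number $\langle u,u\rangle$ is positive, independent of the choice of $u$, and locally constant. The condition $\langle u,u\rangle=1$ fixes $\sigma$ along each local branch of the component, up to a constant of modulus one. With this normalization, $\log|h|$ is a well defined pluriharmonic function on a resolution of the component. It is therefore constant, which proves the claim.

We can now normalize the local generators by $h|_Z=1$. They glue to a section of the sheaf of single-valued flat sections, restricted to $Z$. Such a section extends to a neighborhood of the compact set $Z$, and this neighborhood contains some $\pi^{-1}(V)$.
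\end{proof}

For $V\subset\bar Y$ open, let $\mathcal B(V)$ be the space of flat sections $\mu$ on $X\cap\pi^{-1}(V)$ such that $\|\mu\|\,\|\Omega\|$ is locally bounded on $\pi^{-1}(V)$. If $V$ is connected, so is $X\cap\pi^{-1}(V)$. Then $\mathcal B(V)$ injects into each stalk $\mathcal B_w$, $w\in V$. The stalks have dimension at most $\operatorname{rank}\mathcal H$, so $\mathcal B(V)=\mathcal B_w$ for all small connected neighborhoods $V$ of $w$. By Lemma~\ref{norm}(1), $\sigma_w\in\mathcal B_w$.

For such a small $V$, choose the generator $\Omega$ on $\pi^{-1}(V)$ with $Q(\Omega,\bar\sigma_w)=1$. Put
\[
\psi=\log\|\Omega\|^2,\qquad h_\mu=Q(\Omega,\bar\mu)\quad(\mu\in\mathcal B(V)).
\]
Each $h_\mu$ is holomorphic on $\pi^{-1}(V)$, and so descends to $V$. We have $\nabla_v\Omega=(\partial_v\psi)\Omega+\theta(v)\Omega$. Pairing this with $\bar\sigma_w$ gives $|\partial_v\psi|\le\|\sigma_w\|\,\|\Omega\|\,|v|$. So, over each compact subset of $V$, we have $\|\nabla_v\Omega\|\le C|v|\,\|\Omega\|$ and
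\begin{equation}\label{lip}
|\partial_v\psi|\le C|v|,\qquad|\partial_vh_\mu|\le C|v| .
\end{equation}

\begin{lemma}\label{unif}
The map $\pi:(X,\dist)\to\bar Y$ is uniformly continuous.
\end{lemma}

\begin{proof}
Suppose not. Then there are paths $\gamma_k$ in $X$ whose lengths tend to $0$, while each $\pi(\gamma_k)$ has diameter at least $\epsilon>0$. We may assume that $\pi(\gamma_k)$ has a Hausdorff limit $K$. Choose $w\in K$ at which $\dim\mathcal B_w$ is largest, and a neighborhood $V$ as above. Then $\mathcal B(V)=\mathcal B_{w'}$, and in particular $\sigma_{w'}\in\mathcal B(V)$, for every $w'\in K\cap V$.

Take a closed ball in $V$ about $w$ of radius less than $\epsilon/3$. There are subpaths of $\pi(\gamma_k)$ in this ball which join points tending to $w$ to its boundary. A subsequence converges to a connected compact set $K'\subset K\cap V$ with more than one point. So $K'$ is uncountable. By \eqref{lip}, every $h_\mu$ is constant on $K'$.

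Choose one point of $\bar X$ over each point of $K'$. Uncountably many of them lie in the same $\Sigma\subset D_J^\circ$ of Lemma~\ref{strata}(2). So there are distinct chosen points $p_0,p_1,\dots$ in $\Sigma$ with $p_k\to p_0$. Take a chart at $p_0$ and put $a_k=a(p_k)$. The section $\sigma_{\pi(p_k)}\in\mathcal B(V)$ is a nonzero multiple of $N^da_k$. Its function $h_\mu$ is therefore a nonzero multiple of $\langle a(p),a_k\rangle$ on $\Sigma$. These functions are constant over $K'$, so
\[
\langle a_k,a_k\rangle=\langle a_0,a_k\rangle,\qquad\langle a_k,a_0\rangle=\langle a_0,a_0\rangle .
\]
Hence Calabi's diastasis
\[
\Delta(p)=\log\frac{|\langle a(p),a_0\rangle|^2}{\langle a(p),a(p)\rangle\,\langle a_0,a_0\rangle}\qquad(p\in\Sigma)
\]
vanishes at every $p_k$ in the chart.

On the other hand, $\Delta(p)$ depends only on $\Lambda_p$. By Lemma~\ref{strata}(1), near $p_0$ it is a function of local coordinates $\zeta$ on $\pi(\Sigma)$ centered at $\pi(p_0)$. Its Taylor series has no purely holomorphic or antiholomorphic terms. By Lemma~\ref{strata}(2), $dd^c\Delta=\omega_J$ is positive definite in $\zeta$. So $\Delta\ge C^{-1}|\zeta|^2$ near $p_0$. Since $\zeta(p_k)\ne0$ for large $k$, this is a contradiction.
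\end{proof}

\begin{proof}[Proof of Proposition~\ref{compl}]
The first assertion is in Lemma~\ref{flat}. It gives $\pi^{-1}(Y)=\bar X\setminus D_\infty$.

Fix a smooth metric $|\cdot|_0$ on $L$, and put $\Psi=\log(\|\Omega\|^2/|\Omega|_0^2)$. Cover $\bar Y$ by finitely many open sets, over each of which \eqref{lip} holds and $\Psi-\psi$ is bounded. By Lemma~\ref{unif}, there is $\epsilon>0$ such that every path of length at most $\epsilon$ lies over one of them. Along such a path $\Psi$ changes by at most $C$. Subdividing paths, we get $\Psi(x)\le C(1+\dist(o,x))$. By Lemma~\ref{norm}(2), $\Psi\ge\log\rho_\infty-C$. This proves the lower bound for the distance.

In a chart at $p\notin D_\infty$, Lemma~\ref{norm}(3) and (D) give
\[
ds\le C\Bigl(\sum_{j\le r}y_j^{-2}|dz_j|+\sum_{j>r}|dt_j|\Bigr).
\]
So small neighborhoods of $p$ meet $X$ in sets of small diameter. Hence $\dist$ extends to a continuous pseudo-distance on $\bar X\setminus D_\infty$.

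We claim that it vanishes on each fibre $Z$ over $Y$. By continuity and the connectedness of $Z$, it suffices to consider the ends of a short smooth path $\gamma$ in the general part of a component of $Z$. We may assume that $\gamma$ lies in the deepest stratum of a chart. Here $d=0$, so $\Lambda=\mathbb Ca$, and $\partial_{\dot\gamma}a$ is proportional to $a$ by Lemma~\ref{strata}(1). Push $\gamma$ into $X$ by setting $t_1=\dots=t_r=e^{-2\pi y}$. Then $\partial_{\dot\gamma}a$ is proportional to $a$ up to an error $O(e^{-2\pi y})$. By (C), the new path has length $O(y^Ce^{-2\pi y})$. Letting $y\to\infty$ proves the claim.

Since $\pi$ is proper, $\dist$ descends to a continuous pseudo-distance on $Y$. By Lemma~\ref{unif} it separates points and induces the topology of $Y$. By the lower bound, its closed balls are compact. So $(Y,\dist)$ is complete, and it contains $\pi(X)$ as a dense subset.
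\end{proof}

\section{Proofs of the theorems}\label{proofs}

We return to $X\subset M$. Recall that $M$ is a quasi-projective orbifold~\cite{Ti,Vi}. Let $H_{\mathbb Z}$ be the primitive middle cohomology modulo torsion, and let $\ell\ge3$ be a prime not dividing the discriminant of $Q$. Let $M_\ell\to M$ be the connected finite Galois cover defined by the monodromy modulo $\ell$. Its degree divides the order of $G_\ell=\operatorname{Aut}(H_{\mathbb Z}/\ell H_{\mathbb Z},Q)$.

A quasi-unipotent integer matrix congruent to $1$ modulo $\ell$ is unipotent. So an automorphism of a polarized manifold, being of finite order, acts trivially on $H_{\mathbb Z}$ if it does so modulo $\ell$. By the local Torelli theorem it then acts trivially on the polarized deformation space. Hence $M_\ell$ is smooth and carries the variation of Hodge structure. By the monodromy theorem, every algebraic pull-back of this variation has unipotent local monodromy. The Higgs field identifies $TM_\ell\otimes F^n$ isometrically with $F^{n-1}/F^n$ \cite{Ti}.

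Let $X'$ be a smooth Zariski open subset of a component of the preimage of $X$, chosen to be an \'etale Galois cover of an open subset of $X$. Its Galois group $G$ has order dividing $|G_\ell|$. The subbundle $TX'\otimes L\subset E^{n-1}$ is algebraic, and canonical extensions commute with pull-back. So, after resolving the corresponding rational section of a Grassmann bundle, we have a normal crossing compactification $\bar X'$ over which it extends to a subbundle of $E^{n-1}$. On $\bar X'$ we have $d\le\nu(X)$.

\begin{proof}[Proof of Theorem~\ref{one}]
On $X'$, the form $\alpha$ is an integer polynomial in the Chern forms of $L$, $E^{n-1}$ and $TX'\otimes L$. By Proposition~\ref{cw}, it is absolutely integrable and $\int_{X'}\alpha\in\mathbb Z$.

(1) The covering map does not increase distances. If $\nu=0$, Proposition~\ref{upper} shows that the diameter is finite. If $\nu>0$, it shows that
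\[
\rho\ge\rho_\infty\ge C^{-1}e^{2R/\sqrt\nu}
\]
over $X\setminus B(R)$. Now apply Proposition~\ref{cw}.

(2) We have $|G_\ell|\int_X\alpha\in\mathbb Z$ for every large prime $\ell$. We conclude by Minkowski's argument (see~\cite{Se}). Put $k=\lfloor b/2\rfloor$. The group $G_\ell$ is symplectic or orthogonal, so its order divides
\[
2^{b-2k}\ell^{k^2}\prod_{i=1}^k(\ell^{2i}-1).
\]
For an odd prime $p$, choose $\ell$ to be a primitive root modulo $p^2$. Then the valuation $v_p(\ell^{2i}-1)$ is $1+v_p(i)$ if $p-1$ divides $2i$, and $0$ otherwise. For $p=2$, choose $\ell\equiv3\pmod 8$. Then $v_2(\ell^{2i}-1)=3+v_2(i)$. In both cases the displayed number has the same $p$-adic valuation as $m(b)$.

(3) The Zariski closure of a degeneration of order $\nu>0$ is a curve with the same $\nu$. Now let $X$ be a curve, and take a puncture of $X'$ with $d=\nu$. Near it, $\|\Omega\|^2$ is a polynomial in $y$ plus a term that is exponentially small together with its derivatives. The polynomial has degree $\nu$, since $Q(a_0,\bar\sigma)\ne0$ and $N^{\nu+1}a_0=0$. As in~\cite{Wa}, we get
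\[
ds^2=\frac\nu{4y^2}\bigl(1+O(1/y)\bigr)|dz|^2 .
\]
So the distance from the preimages of $o$ is $\frac{\sqrt\nu}2\log y+O(1)$, while the area of $\{y>T\}$ is at least $C^{-1}/T$. This gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
We use \cite[Corollary 1.8]{BFMT}, where our $\MBB$ carries the superscript BBH. It says that some power $(F^n)^k$ extends to an ample line bundle on $\MBB$ with the following property. For any family over the complement of a normal crossing divisor, with unipotent local monodromy, the moduli map extends across the divisor and pulls this bundle back to $L^k$. A variety mapping to $M_\ell$ carries a family after a finite cover. So the same formula holds on any of its normal crossing compactifications on which the map to $\MBB$ is regular. After blowing up the boundary, we may therefore apply Proposition~\ref{compl}, with $\pi$ given by the Stein factorization of this map.

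First apply it to $M_\ell$. Then $\bar Y$ is the normalization of $\MBB$ in $M_\ell$, and the order of a degeneration depends only on its limit in $\bar Y$. The Galois group preserves orders, so the order depends only on the limit in $\MBB$. Hence $\MBB\setminus\Mfin$ is the image of $D_\infty$, which is Zariski closed.

Next apply it to $X'$. By what we have just proved, $D_\infty\subset\bar X'$ is the preimage of $\MBB\setminus\Mfin$. So $Y$ is the normalization, in the function field of $X'$, of the closure of $X$ in $\Mfin$. The finite group $G$ acts on $Y$ by isometries. The completion of $X$ is therefore $Y/G$, which is the normalization of that closure, and its closed balls are compact. For $X=M$ we obtain $\Mfin$, since $\MBB$ is normal.

Finally, the ideal of $\MBB\setminus\Mfin$ pulls back to an ideal on $\bar X'$ with zero set $D_\infty$. By the {\L}ojasiewicz inequality, $C^{-1}\rho_\infty\le\log(1/\delta)\le C\rho_\infty$. The distances from the base points in $X'$ and in $X$ differ by a bounded amount, because the fibre over $o$ is finite. The two inequalities now follow from Propositions~\ref{upper} and~\ref{compl}.
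\end{proof}

\end{document}
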